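\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,d}
\numberwithin{equation}{section}

\begin{document}

\title[Riemann maps of convex domains]{Riemann maps of convex domains:\\ optimal distortion and bounded realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25, 32H02, 46G20; Secondary 32F45, 46B22, 52A23}
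\keywords{Suita inequality, Bergman kernel, Azukawa indicatrix, convex domain, Siegel domain, separating polynomial}

\begin{abstract}
A convex domain with equality in the multidimensional Suita inequality is biholomorphic to its Azukawa indicatrix. We determine how much of this Riemann mapping theorem holds without the equality. Every convex domain in $\C^n$ containing no complex line has a normalized biholomorphic image of volume at most $(C\sqrt n)^n$ divided by the Bergman kernel. It also has a normalized holomorphic map into $\sqrt n$ times its indicatrix. In both statements the order $\sqrt n$ is optimal. In infinite dimension a bounded image need not exist, and we classify the Siegel domains that have one in Banach spaces with the Radon--Nikod\'ym property, in particular in all reflexive spaces. The tube over an open convex cone is biholomorphic to a bounded domain if and only if the space is isomorphic to a Hilbert space and the cone has a bounded base. For the tube over a bounded domain, the criterion is the existence of a separating polynomial.
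\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Background and motivation}
Suita \cite{Su} conjectured that the Bergman kernel and the logarithmic capacity of a Riemann surface satisfy $c_\beta^2\le\pi K$. B\l ocki \cite{Bl} proved this for planar domains, and Guan and Zhou \cite{GZ} treated general surfaces and the case of equality. For a convex domain $D\subset\C^n$ containing no complex line, B\l ocki and Zwonek \cite{BZ} obtained the two-sided estimate
\begin{equation}\label{eq:suita}
 1\le K_D(p,p)\Vol(I_D^A(p))\le4^n,
\end{equation}
where $I_D^A(p)$ is the Azukawa indicatrix at $p$. Wang \cite[Theorem~1.1]{Wa} recently confirmed their conjecture on the first inequality. It is an equality exactly when some biholomorphism maps $D$ onto $I_D^A(p)$, takes $p$ to $0$ and has identity differential at $p$.

For $n=1$ this biholomorphism is the Riemann map, and it always exists. For $n\ge2$, estimate \eqref{eq:suita} says that the volume radius of the indicatrix is within a factor $2$ of the value forced by equality, whatever the dimension. One may then ask whether every convex domain has an approximate Riemann map, whose image is within a bounded factor of the indicatrix in volume radius, or even in shape. Teichm\"uller spaces behave in this way, since the Bers embedding places them between two concentric norm balls whose radii have ratio $3$.

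The question about volume belongs to Bergman's theory of minimal domains; see \cite{Be,Ma}. An image of $D$ with Jacobian one at $p$ has volume at least $1/K_D(p,p)$, and the problem is how closely injective maps can approach this value. The question about shape has mostly been studied with the ball or the polydisk as the model. Convex domains without complex lines are biholomorphic to bounded domains \cite{Ba,BS}, though not always to bounded convex ones \cite{Zi}. Frankel \cite{Fr} obtained bounds for the distortion that depend only on $n$, and Bharali and Nikolov \cite{BN} gave explicit bounds, exponential in $n$.

Bounds independent of $n$ would be the natural route to bounded realizations in Banach spaces. There the basic unbounded convex domains are the Siegel domains. In finite dimension all of them are biholomorphic to bounded domains \cite{PS}. In infinite dimension, Jordan algebras provide Cayley transforms for symmetric Siegel domains; see Kaup and Upmeier \cite{KU} and Braun, Kaup, and Upmeier \cite{BKU}. On the other hand, Greenfield and Wallach \cite{GW} showed in 1972 that a Siegel domain of the second kind in a Hilbert space may have no bounded realization. We know of no earlier criterion that decides the question for general cones.

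\subsection{Main results}
Let $D\subset\C^n$ be a convex domain containing no complex line, let $p\in D$, and put $I=I_D^A(p)$. A holomorphic map $F:D\to\C^n$ is \emph{normalized} if $F(p)=0$ and $dF_p=\id$. Set
\begin{align*}
 V_D(p)&=\inf\{\Vol(F(D)):F\text{ is normalized and injective}\},\\
 R_D(p)&=\inf\{R>0:F(D)\subset RI\text{ for some normalized }F\}.
\end{align*}
The numbers $K_D(p,p)V_D(p)$ and $R_D(p)$ are biholomorphic invariants. Both are at least one, and both equal one at a point of Suita equality. Their largest possible order of growth occurs on the tube over the cross-polytope,
\[
 T_n=\{z\in\C^n:|\re z_1|+\dots+|\re z_n|<1\}.
\]

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $D$ and $p$ as above, there is a normalized biholomorphism $F$ of $D$ onto a bounded domain such that
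\[
 K_D(p,p)\Vol(F(D))\le(C\sqrt n)^n.
\]
\item Every zero-free holomorphic function $f$ on $T_n$ with $f(0)=1$ satisfies
\[
 \int_{T_n}|f|^2\dd V\ge(c\sqrt n)^n\Vol(I_{T_n}^A(0)).
\]
\end{enumerate}
Consequently,
\[
 c\sqrt n\le\sup_{D,\,p}\bigl(K_D(p,p)V_D(p)\bigr)^{1/n}\le C\sqrt n .
\]
\end{theorem}

By \eqref{eq:suita}, some holomorphic $f$ on $T_n$ with $f(0)=1$ has squared norm at most $\Vol(I_{T_n}^A(0))$. Part (ii) shows that zero-free functions, and hence Jacobians of injective maps, miss this bound by a superexponential factor.

\begin{theorem}\label{thm2}
For every $D$ and $p$ as above, $R_D(p)\le\sqrt n$. Moreover,
\[
 R_{T_n}(0)\ge\frac{\sqrt n}{8}.
\]
\end{theorem}

In particular, convex domains have no analogue of the Bers embedding with a constant independent of $n$, whichever balanced domain is taken as the model (Corollary~\ref{cor1}). The lower bounds persist for smoothly bounded strongly convex domains (Corollary~\ref{cor2}).

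Now let $X$ be a real Banach space. For a domain $U\subset X$, let $T_U=U+iX$ be the tube over $U$ in the complexification $X_\C$. When $U$ is a convex cone, this is a Siegel domain of the first kind. A \emph{bounded realization} of $T_U$ is a biholomorphism onto a bounded domain in a complex Banach space. We assume that $X$ has the Radon--Nikod\'ym property, as do all reflexive spaces and all separable dual spaces.

\begin{theorem}\label{thm3}
Let $X$ have the Radon--Nikod\'ym property, and let $\Omega\subset X$ be a nonempty open convex cone. Then $T_\Omega$ has a bounded realization if and only if both of the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is isomorphic to a Hilbert space.
\item $\Omega$ has a bounded base, that is, some $f\in X^*$ satisfies $\|x\|\le f(x)$ for all $x\in\Omega$.
\end{enumerate}
\end{theorem}

Together, (i) and (ii) say that $\Omega$ lies in a Lorentz cone. Thus, whenever a bounded realization exists, one is obtained by restricting the classical Cayley transform of the Lorentz tube. The same criterion holds for Siegel domains of the second kind with a coercive Hermitian map (Corollary~\ref{cor4}).

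For bounded $U$ the answer is different. A \emph{separating polynomial} on $X$ is a continuous homogeneous polynomial $P$ of some degree $d\ge1$ with $P(x)\ge\|x\|^d$ for all $x$. The notion goes back to Kurzweil \cite{Ku}; see the survey \cite{GJ}.

\begin{theorem}\label{thm4}
Let $X$ have the Radon--Nikod\'ym property, and let $U\subset X$ be a bounded domain. Then $T_U$ has a bounded realization if and only if $X$ has a separating polynomial.
\end{theorem}

For $1\le p<\infty$, the space $\ell_p$ has a separating polynomial exactly when $p$ is an even integer \cite{Ku,GJ}. Hence the tube over its unit ball has a bounded realization exactly for $p=2,4,6,\dots$, while the tube over the cone $\{t>\|x\|_p\}$ has one only for $p=2$.

The map in Theorem~\ref{thm1}(i) is a product of Cayley transforms of $n$ half-planes, selected by a Brunn--Minkowski argument. The lower bounds come from averaging over random imaginary translations and estimating the change of the average as the scale grows. For Theorems~\ref{thm3} and~\ref{thm4}, we take limits of imaginary translations along an ultrafilter, and show that they fix every bounded holomorphic function unless the stated conditions hold. On a cone, the Phragm\'en--Lindel\"of theorem prevents Taylor terms of degree three or more from detecting these translations on their own. This is what singles out Hilbert space.

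\section{Indicatrices and John decompositions}\label{sec2}

A domain $E$ is \emph{balanced} if $\zeta E\subset E$ for $|\zeta|\le1$. The number $1/K_D(p,p)$ is the least value of $\int_D|f|^2\dd V$ among holomorphic functions with $f(p)=1$. The mean-value inequality therefore gives
\begin{equation}\label{eq:balanced}
 K_D(0,0)\le\frac1{\Vol(E)}\quad\text{if $E\subset D$ is balanced.}
\end{equation}
If $D$ is convex and contains no complex line, Lempert's theorem \cite{Le} identifies its Carath\'eodory, Azukawa and Kobayashi metrics; see \cite{JP} and \cite[Lemma~2.1]{Wa}. Thus $I$ is the open unit ball of the norm
\begin{equation}\label{eq:cara}
 \mu_I(v)=\sup\{|dh_p(v)|:h\in\mathcal O(D,\D),\ h(p)=0\}.
\end{equation}
It is also the set of derivatives $\phi'(0)$ of holomorphic maps $\phi$ from a neighborhood of $\overline\D$ into $D$ with $\phi(0)=p$.

We need the complex forms of John's theorem \cite{Jo} and of the Dvoretzky--Rogers determinant bound \cite{DR}. We include the standard proof.

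\begin{lemma}\label{lem1}
Let $Q$ be a compact set of complex linear functionals that spans the dual of $\C^n$. There are a Hermitian norm $|\cdot|$ on $\C^n$, functionals $\ell_1,\dots,\ell_N\in Q$, and numbers $t_k>0$ with sum one, such that
\begin{equation}\label{eq:john}
 |v|^2=n\sum_{k=1}^Nt_k|\ell_k(v)|^2,\qquad |\ell(v)|\le|v|\quad(\ell\in Q).
\end{equation}
In orthonormal coordinates, some $n$ of the $\ell_k$ form a matrix $\Lambda$ with $|\det\Lambda|^2\ge n!/n^n$.
\end{lemma}

\begin{proof}
Regard functionals as rows. Let $H$ maximize the determinant on the compact convex hull of $\{\ell^*\ell:\ell\in Q\}$. Since $Q$ spans, $H$ is positive definite, and we choose coordinates in which $nH=\id$. This gives the identity in \eqref{eq:john}. The derivative of $\log\det$ at $H$ in the direction $\ell^*\ell-H$ is $n|\ell|^2-n$. It is nonpositive, so $|\ell|\le1$. Finally, the Cauchy--Binet formula gives
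\[
 1=n^n\sum_{|J|=n}\Bigl(\prod_{k\in J}t_k\Bigr)|\det(\ell_k)_{k\in J}|^2
 \le\frac{n^n}{n!}\max_J|\det(\ell_k)_{k\in J}|^2. \qedhere
\]
\end{proof}

The next argument combines \eqref{eq:cara} with the usual proof of the Kadets--Snobar bound for projections \cite{KS}.

\begin{proposition}\label{prop1}
There is a normalized holomorphic map $F:D\to\sqrt n\,I$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem1} to the set of differentials in \eqref{eq:cara}, which is compact by Montel's theorem. Then $\mu_I\le|\cdot|$. Write $\ell_k=d(h_k)_p=\langle\cdot,v_k\rangle$, where $h_k\in\mathcal O(D,\D)$ and $h_k(p)=0$, and put
\[
 F=n\sum_kt_kh_kv_k.
\]
Polarizing \eqref{eq:john} shows that $dF_p=\id$. For $v\ne0$, the Cauchy--Schwarz inequality gives
\[
 |\langle F(z),v\rangle|<n\sum_kt_k|\ell_k(v)|\le\sqrt n\,|v|.
\]
Hence $\mu_I(F(z))\le|F(z)|<\sqrt n$.
\end{proof}

\section{Cayley transforms of small volume}\label{sec3}

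We use two facts about convex bodies in $\R^d$. If $E$ has centroid $0$, then by Milman and Pajor \cite{MP},
\begin{equation}\label{eq:mp}
 \Vol(E\cap(-E))\ge2^{-d}\Vol(E).
\end{equation}
If $S$ and $S'$ are symmetric about $0$, the Brunn--Minkowski inequality shows that $\Vol(S\cap(x+S'))$ is largest at $x=0$. Integration in $x$ gives
\begin{equation}\label{eq:sumint}
 \Vol(S)\Vol(S')\le\Vol(S+S')\Vol(S\cap S').
\end{equation}

Assume that $p=0$, and define
\[
 Q=\{\ell\in(\C^n)^*:\re\ell>-1\text{ on }D\},\qquad
 B=\{v:|\ell(v)|<1\text{ for all }\ell\in Q\}.
\]
The set $Q$ is compact and convex. By separation, $D$ is the set of $z$ with $\re\ell(z)>-1$ for all $\ell\in Q$. Since $D$ contains no complex line, $Q$ spans the dual space. Thus $B$ is a bounded balanced domain contained in $D$. For $m\in D$, put
\[
 D[m]=\bigcap_{k=0}^3i^k(D-m).
\]
This is the set of $v$ such that $|\re\ell(v)|$ and $|\im\ell(v)|$ are less than $1+\re\ell(m)$ for all $\ell\in Q$. It is a bounded convex domain, and $D[0]\subset\sqrt2\,B$.

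\begin{lemma}\label{lem2}
After a complex linear change of coordinates, we have $\re z_j>-1$ on $D$ for every $j$, and
\begin{equation}\label{eq:position}
 \Vol(B)\ge\Bigl(\frac{\pi}{9n}\Bigr)^n,\qquad
 \Vol(D[m])\le8^n\Vol(B)\prod_{j=1}^n(1+\re m_j)^2\quad(m\in D).
\end{equation}
\end{lemma}

\begin{proof}
Convexity of $D$ gives
\[
 (1-t)D[m]+tD[m']\subset D[(1-t)m+tm']\quad(0\le t\le1).
\]
By the Brunn--Minkowski inequality, $\nu(m)=\Vol(D[m])^{1/2n}$ is concave on $D$. Hence there is a complex linear functional $b$ with
\begin{equation}\label{eq:support}
 \nu(m)\le\nu(0)(1+\re b(m))\quad(m\in D).
\end{equation}
Since $\nu>0$, we have $b\in Q$.

Apply Lemma~\ref{lem1} to $Q'=\frac12(Q+b)\subset Q$. This set contains $b$, and every $\ell\in Q$ equals $2\ell'-b$ with $\ell'\in Q'$. Thus $Q'$ spans, and the Hermitian unit ball given by the lemma lies in $3B$. For the map $\Lambda$ of the lemma we obtain
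\[
 \Vol(\Lambda B)\ge\frac{n!}{n^n}\cdot9^{-n}\frac{\pi^n}{n!}=\Bigl(\frac{\pi}{9n}\Bigr)^n.
\]
Take the components of $\Lambda$ as the new coordinates $z_j$. This does not affect \eqref{eq:support}. Both $z_j$ and $2z_j-b$ belong to $Q$. The first fact gives $\re z_j>-1$ on $D$, and the second gives
\[
 1+\re b(m)<2(1+\re m_j)\quad(m\in D,\ 1\le j\le n).
\]
Raise \eqref{eq:support} to the power $2n$, use each of these inequalities twice, and use $\Vol(D[0])\le2^n\Vol(B)$.
\end{proof}

\begin{proposition}\label{prop2}
In the coordinates of Lemma~\ref{lem2}, the map
\[
 F(z)=\Bigl(\frac{2z_1}{2+z_1},\dots,\frac{2z_n}{2+z_n}\Bigr)
\]
is normalized, injective and bounded on $D$, and
\[
 K_D(0,0)\Vol(F(D))\le(4400\sqrt n)^n.
\]
\end{proposition}

\begin{proof}
Only the last assertion needs proof. For $r=(r_1,\dots,r_n)\in[1,\infty)^n$, let $\Pi_r$ be the polydisk $\{|z_j|<r_j\}$. Let $m$ be the centroid of $E=D\cap\Pi_r$, and put
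\[
 S=(E-m)\cap(m-E).
\]
If $v\in S$, then $m\pm v\in\Pi_r$, so $v\in\Pi_r$. Hence $S+iS\subset2\Pi_r$. Also $S\cap iS\subset D[m]$ and $1+\re m_j\le2r_j$. By \eqref{eq:sumint} and \eqref{eq:position},
\[
 \Vol(S)^2\le\Bigl((4\pi)^n\prod_jr_j^2\Bigr)\Bigl(32^n\Vol(B)\prod_jr_j^2\Bigr).
\]
Now \eqref{eq:mp}, with $d=2n$, yields
\begin{equation}\label{eq:slices}
 \Vol(D\cap\Pi_r)\le(32\sqrt{2\pi})^n\Vol(B)^{1/2}\prod_jr_j^2 .
\end{equation}

For $\re\zeta>-1$ we have $|2+\zeta|\ge\max(1,|\zeta|)$, and therefore
\[
 \frac{16}{|2+\zeta|^4}\le16\int_1^\infty4s^{-5}\,\mathbf 1_{\{|\zeta|<s\}}\dd s .
\]
Apply this to each factor of $|\det dF|^2=\prod_j16|2+z_j|^{-4}$. Since $\int_1^\infty4s^{-3}\dd s=2$, Tonelli's theorem and \eqref{eq:slices} give
\[
 \Vol(F(D))\le(1024\sqrt{2\pi})^n\Vol(B)^{1/2}.
\]
Finally, \eqref{eq:balanced} and \eqref{eq:position} give
\[
 K_D(0,0)\Vol(F(D))\le(1024\sqrt{2\pi})^n\Vol(B)^{-1/2}\le(3072\sqrt{2n})^n. \qedhere
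\]
\end{proof}

\section{Averaging in imaginary directions}\label{sec4}

Write $\|z\|_1=\sum_j|z_j|$ and $B_1=\{z\in\C^n:\|z\|_1<1\}$. Then $B_1\subset T_n$ and $\Vol(B_1)=(2\pi)^n/(2n)!$. If $\phi$ maps a neighborhood of $\overline\D$ holomorphically into $T_n$, then
\[
 \phi'(0)=\frac1\pi\int_0^{2\pi}\re\phi(e^{i\theta})\,e^{-i\theta}\dd\theta .
\]
It follows that
\begin{equation}\label{eq:indicatrix}
 I_{T_n}^A(0)\subset2B_1,\qquad
 \Vol(I_{T_n}^A(0))\le\frac{(8\pi)^n}{(2n)!}\le\Bigl(\frac{2\pi e^2}{n^2}\Bigr)^n.
\end{equation}
Below, $e_k$ are the coordinate vectors and $\partial_k=\partial/\partial z_k$.

\begin{proposition}\label{prop3}
If $f\in\mathcal O(T_n)$ has no zeros and $f(0)=1$, then
\[
 \int_{T_n}|f|^2\dd V\ge e^{-4n}n^{-3n/2}.
\]
\end{proposition}

\begin{proof}
We may assume that the integral is finite, and we write it as $a^nn^{-3n/2}$. The function $h=\log|f|^2$ is pluriharmonic and $h(0)=0$. By the mean-value inequality, $h<M_0$ on $\frac34T_n$ for some $M_0$. If $z\in\frac12T_n$, then $z+\frac14B_1\subset\frac34T_n$. Apply Harnack's inequality to $M_0-h$ along the segment from $0$ to $z$, and then the interior estimates for harmonic functions. This shows that $h$ and each of its derivatives grow at most exponentially on $\frac12T_n$.

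Let $G$ be a standard Gaussian vector in $\R^n$, and put
\[
 u_t(z)=\E\,h(z+i\sqrt t\,G)\quad(t>0,\ z\in\tfrac12T_n).
\]
By the growth bound, $u_t$ is pluriharmonic, $u_t(0)\to0$ as $t\downarrow0$, and
\begin{equation}\label{eq:heat}
 \frac{\partial u_t}{\partial t}=\frac12\sum_{k=1}^n\frac{\partial^2u_t}{\partial y_k^2},\qquad y_k=\im z_k .
\end{equation}

We next bound $u_t$ from above. Let $W$ be uniformly distributed on $\frac12B_1$ and independent of $G$. Each fiber of the map $\re:\frac12B_1\to\R^n$ has $n$-dimensional volume at most $1/n!$. The density of $\re W$ is therefore at most
\[
 \frac{4^n(2n)!}{n!\,(2\pi)^n}\le\Bigl(\frac{4n}{\pi}\Bigr)^n.
\]
Thus the density of $W+i\sqrt t\,G$ on $\C^n$ is at most $(4n/\pi)^n(2\pi t)^{-n/2}\le n^nt^{-n/2}$. For $z\in\frac12T_n$, Jensen's inequality and the mean-value inequality give
\[
 e^{u_t(z)}\le\E|f(z+i\sqrt t\,G)|^2\le\E|f(z+W+i\sqrt t\,G)|^2\le a^n(nt)^{-n/2}.
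\]
In other words,
\begin{equation}\label{eq:ceiling}
 u_t\le M(t):=n\log a-\frac n2\log(nt)\quad\text{on }\tfrac12T_n.
\end{equation}

A nonnegative harmonic function $w$ on $\{|\zeta|<\frac12\}$ has an expansion $w(0)+\re\sum_{j\ge1}c_j\zeta^j$ with $|c_j|\le2^{j+1}w(0)$. In particular, $|w_{yy}(0)|\le16w(0)$. Apply this to $M(t)-u_t(\zeta e_k)$ for each $k$. By \eqref{eq:heat}, the function $\psi(t)=u_t(0)$ satisfies
\[
 \psi'(t)\ge-8n\bigl(M(t)-\psi(t)\bigr).
\]
Multiply by $e^{-8nt}$ and integrate over $(0,1/n)$. We obtain
\[
 e^{-8}\psi(1/n)\ge-8\int_0^1e^{-8s}\Bigl(n\log a-\frac n2\log s\Bigr)\dd s
 \ge-(1-e^{-8})n\log a-4n .
\]
By \eqref{eq:ceiling}, $\psi(1/n)\le n\log a$. Hence $\log a\ge-4$.
\end{proof}

\begin{proposition}\label{prop4}
If $F:T_n\to\C^n$ is holomorphic and $dF_0=\id$, then
\[
 \sup_{T_n}\|F\|_1\ge\frac{\sqrt n}4 .
\]
\end{proposition}

\begin{proof}
Suppose that the supremum $L$ is finite. By Cauchy's estimates, each derivative of $F$ is bounded on $rT_n$ for $r<1$. This justifies the differentiations below. Let $Y_1,\dots,Y_n,Y'$ be independent real random variables with density $\frac12e^{-|y|}$. The sum of two of them has density $\frac14(1+|y|)e^{-|y|}$. For a bounded $C^1$ function $\chi$ with bounded derivative, integration by parts gives
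\begin{equation}\label{eq:laplace}
 \E\chi'(Y_k)=\E\bigl[\operatorname{sgn}(Y_k)\chi(Y_k)\bigr],\qquad
 \E\bigl[Y_k\chi(Y_k)\bigr]=2\,\E\chi'(Y_k+Y').
\end{equation}
Put $Y=(Y_1,\dots,Y_n)$ and
\[
 g=\frac1n\sum_{j=1}^n\partial_jF_j,\qquad g_\delta(z)=\E\,g(z+i\delta Y)\quad(\delta>0).
\]
The function $g_\delta$ is holomorphic on $T_n$. By the first identity in \eqref{eq:laplace},
\begin{equation}\label{eq:trace}
 |g_\delta(z)|=\frac1{n\delta}\Bigl|\E\sum_j\operatorname{sgn}(Y_j)F_j(z+i\delta Y)\Bigr|\le\frac L{n\delta}\quad(z\in T_n).
\end{equation}
By the second identity,
\[
 \frac{d}{d\delta}g_\delta(0)=\sum_k\E\bigl[iY_k\,\partial_kg(i\delta Y)\bigr]
 =-2\delta\sum_k\E\,\partial_k^2g_\delta(i\delta Y'e_k).
\]
For $z\in i\R^n$, the disk $z+\D e_k$ lies in $T_n$. Hence \eqref{eq:trace} and Cauchy's estimate give $|\partial_k^2g_\delta(z)|\le2L/(n\delta)$, and so $|\frac d{d\delta}g_\delta(0)|\le4L$. Since $g_\delta(0)\to g(0)=1$ as $\delta\downarrow0$, we conclude that
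\[
 1\le\frac L{n\delta}+4L\delta .
\]
Take $\delta=1/(2\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Conjugating $F$ by a linear change of coordinates preserves its normalization and the product $K_D(0,0)\Vol(F(D))$. Thus Proposition~\ref{prop2} gives (i) with $C=4400$. Proposition~\ref{prop3} and \eqref{eq:indicatrix} give (ii) with $c=(2\pi e^6)^{-1}$. If $F$ is normalized and injective on $T_n$, then $f=\det dF$ has no zeros, $f(0)=1$, and $\int_{T_n}|f|^2\dd V=\Vol(F(T_n))$. The last assertion now follows from (i), (ii) and the first inequality in \eqref{eq:suita}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The upper bound is Proposition~\ref{prop1}. If a normalized map sends $T_n$ into $R\,I_{T_n}^A(0)$, then it takes values in $2RB_1$ by \eqref{eq:indicatrix}. Proposition~\ref{prop4} gives $2R\ge\sqrt n/4$.
\end{proof}

\section{Tube domains in Banach spaces}\label{sec5}

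A Banach space $Y$ has the Radon--Nikod\'ym property if and only if every nonempty bounded set $A\subset Y$ has nonempty slices
\[
 \{y\in A:\re\lambda(y)>\alpha\}\qquad(\lambda\in Y^*,\ \alpha\in\R)
\]
of arbitrarily small diameter \cite[Chapter~V]{DU}. The property passes to finite products and to isomorphic spaces. The differential of a bounded realization of $T_U$ is an isomorphism from $X_\C$ onto the target space, so the target has the property whenever $X$ does.

All polynomials below are continuous. We write $S_X$ for the unit sphere of $X$, and $\|u\|$ for the supremum norm on $H^\infty(T_U)$. For $z\in T_U$, let $d(z)$ be the distance from $\re z$ to $X\setminus U$. Given an ultrafilter $\U$ on $S_X$, define
\[
 \Sh_tu(z)=\lim_{h,\,\U}u(z+ith)\quad(t\in\R),\qquad\Sh=\Sh_1 .
\]
A pointwise limit of uniformly bounded holomorphic functions along an ultrafilter is holomorphic, since Cauchy's estimates make the convergence uniform on compact sets. Hence each $\Sh_t$ is a linear contraction of $H^\infty(T_U)$. Limits of translations of this kind are familiar from the work of Aron, Cole, and Gamelin \cite{ACG}. We call $\U$ \emph{weakly null} if $\lim_\U f(h)=0$ for every $f\in X^*$.

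\begin{lemma}\label{lem3}
Let $F$ be a bounded holomorphic map from $T_U$ into a space $Y$ with the Radon--Nikod\'ym property, and suppose that $F$ is a homeomorphism onto its image. Then $\Sh\ne\id$ for every ultrafilter $\U$ on $S_X$.
\end{lemma}

\begin{proof}
Suppose that $\Sh=\id$, and fix $z_0\in T_U$. Continuity of $F^{-1}$ gives $\varepsilon>0$ such that $\|F(z_0+ih)-F(z_0)\|\ge2\varepsilon$ for all $h\in S_X$. Choose $\lambda_h\in Y^*$ of norm one with $\lambda_h(F(z_0+ih)-F(z_0))\ge2\varepsilon$, and define
\[
 \varphi(z)=\lim_{h,\,\U}\lambda_h\bigl(F(z+ih)-F(z)\bigr).
\]
Then $\varphi\in H^\infty(T_U)$ and $\varphi(z_0)\ge2\varepsilon$. The nonempty bounded set
\[
 A=\{F(z):z\in T_U,\ |\varphi(z)|>\varepsilon\}
\]
has a nonempty slice $A_0=\{y\in A:\re\lambda(y)>\alpha\}$ of diameter less than $\varepsilon$. Let $F(z)\in A_0$. Since $\Sh$ fixes $\varphi$ and $\lambda\circ F$, the set of $h$ with $F(z+ih)\in A_0$ belongs to $\U$. Since $|\varphi(z)|>\varepsilon$, so does the set of $h$ with $\|F(z+ih)-F(z)\|>\varepsilon$. These two sets are disjoint, a contradiction.
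\end{proof}

\begin{lemma}\label{lem4}
If $X$ has no separating polynomial, there is an ultrafilter on $S_X$ for which $\Sh=\id$ on $H^\infty(T_U)$ for every domain $U\subset X$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be real homogeneous polynomials of positive degrees $d_1,\dots,d_k$, and let $\varepsilon>0$. The set $\{h\in S_X:\max_j|P_j(h)|<\varepsilon\}$ is nonempty. Otherwise $\sum_j(P_j/\varepsilon)^{d/d_j}$, with $d=2d_1\cdots d_k$, would be a separating polynomial. These sets form a filter base. Let $\U$ be an ultrafilter containing them.

For $u\in H^\infty(T_U)$ and $z\in T_U$, the function $\zeta\mapsto\lim_\U u(z+\zeta h)$ is holomorphic on the strip $|\re\zeta|<d(z)$. For $k\ge1$, its $k$th derivative at $0$ is $\lim_\U d^ku_z(h,\dots,h)=0$. The function is therefore constant, and $\Sh u(z)=u(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Necessity follows from Lemmas~\ref{lem3} and~\ref{lem4}. Conversely, let $P$ be a separating polynomial. After replacing it by a power, we may assume that its degree $d$ is divisible by $4$. Extend $P$ holomorphically to $X_\C$. Since $U$ is bounded,
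\[
 P(x+iy)=P(y)+O(1+\|y\|^{d-1})\quad(x\in U,\ y\in X).
\]
Thus there is $M>0$ with $\re(M+P(x+iy))\ge1+\frac12\|y\|^d$ on $T_U$. With principal branches, the maps
\[
 z\longmapsto\frac{z}{(M+P(z))^{1/d}},\qquad
 w\longmapsto\Bigl(\frac{M}{1-P(w)}\Bigr)^{1/d}w
\]
are mutually inverse biholomorphisms between $\{\re(M+P)>0\}$ and $\{\re(1-P)>0\}$. Indeed, corresponding points satisfy $(M+P(z))(1-P(w))=M$. The first map is bounded on $T_U$.
\end{proof}

For cones we need two further lemmas. The first rests on the well-known link between smooth bump functions and smoothness of power type two; see \cite{FWZ}. Let $\U^N$ be the ultrafilter on $S_X^N$ whose limits are the iterated limits $\lim_{h_1,\U}\cdots\lim_{h_N,\U}$.

\begin{lemma}\label{lem5}
Suppose that $X$ has a separating polynomial. There is $M>0$ such that, for every weakly null $\U$ and every $N\ge1$, the set
\[
 \Bigl\{(h_1,\dots,h_N):\Bigl\|\sum_jt_jh_j\Bigr\|\le M\sqrt N\text{ for all }t\in[-1,1]^N\Bigr\}
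\]
belongs to $\U^N$.
\end{lemma}

\begin{proof}
Let $P$ be separating of degree $d$, and put $\rho=P^{2/d}$, so that $\rho(x)\ge\|x\|^2$. The function $\rho$ is smooth off $0$ and positively homogeneous of degree two. Its second derivative is bounded on $S_X$, where $P\ge1$, and hence on $X\setminus\{0\}$. So $d\rho$, with $d\rho_0=0$, is Lipschitz on $X$. For some $M_0$ we therefore have
\[
 \rho(x+h)\le\rho(x)+d\rho_x(h)+M_0\|h\|^2\quad(x,h\in X).
\]
Thus $\lim_\U\rho(x\pm h)\le\rho(x)+M_0$. By iteration, $\lim_{\U^N}\rho(\sum_jt_jh_j)\le M_0N$ for each of the finitely many $t\in\{-1,1\}^N$. Convexity of the norm gives the assertion with $M=\sqrt{M_0}+1$.
\end{proof}

\begin{lemma}\label{lem6}
If $X$ is not isomorphic to a Hilbert space, there is an ultrafilter $\U$ on $S_X$ such that $\lim_\U q(h)=0$ for every quadratic form $q$. In particular, $\U$ is weakly null.
\end{lemma}

\begin{proof}
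It suffices to prove that $\inf_{S_X}|q|=0$ for every $k$-tuple $q:X\to\R^k$ of real quadratic forms. The space $X$ is infinite-dimensional. As $Z$ ranges over its closed subspaces of finite codimension, the nonempty compact sets $\overline{q(S_Z)}$ form a downward directed family. Let $W$ be their intersection.

Suppose that $0\notin\operatorname{conv}W$. Then some linear functional $\alpha$ on $\R^k$ satisfies $\alpha>1$ on $W$. By compactness, $\alpha>1$ on $\overline{q(S_Z)}$ for some $Z$. Hence $(\alpha\circ q)^{1/2}$ is an equivalent Hilbert norm on $Z$. Since $Z$ has finite codimension, $X$ is isomorphic to a Hilbert space, contrary to the hypothesis.

So $0=\sum_{j=1}^mt_jw_j$ with $w_j\in W$, $t_j>0$ and $\sum_jt_j=1$. Given $\varepsilon>0$, choose $h_1\in S_X$ with $|q(h_1)-w_1|<\varepsilon$, and choose $f\in X^*$ with $\|f\|=f(h_1)=1$. Then choose unit vectors $h_2,\dots,h_m\in\ker f$ in turn, such that $|q(h_j)-w_j|<\varepsilon$ and $h_j$ is orthogonal to the preceding vectors for each of the $k$ forms. This is possible because the linear conditions define a closed subspace of finite codimension. The vector $h=\sum_j\sqrt{t_j}\,h_j$ satisfies
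\[
 \|h\|\ge f(h)=\sqrt{t_1},\qquad|q(h)|=\Bigl|\sum_jt_jq(h_j)\Bigr|<\varepsilon .
\]
Thus $|q(h/\|h\|)|<\varepsilon/t_1$, as required. The last assertion follows by taking squares of linear functionals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The argument has five steps. In Steps~1--4 we prove necessity, assuming only that $T_\Omega$ admits a map as in Lemma~\ref{lem3}. Then $\Sh\ne\id$ for every ultrafilter on $S_X$. By Lemma~\ref{lem4}, $X$ has a separating polynomial.

\smallskip
\emph{Step 1: Functions of $N$ variables.}
Let $\U$ be weakly null, and let $M$ be as in Lemma~\ref{lem5}. For $u\in H^\infty(T_\Omega)$, $z\in T_\Omega$ and $N\ge1$, put
\[
 r=\frac{d(z)}{M\sqrt N},\qquad
 \Phi(\zeta_1,\dots,\zeta_N)=\lim_{\U^N}u\Bigl(z+\sum_j\zeta_jh_j\Bigr).
\]
By Lemma~\ref{lem5}, $\Phi$ is holomorphic and bounded by $\|u\|$ on the product of the strips $|\re\zeta_j|<r$. For real $t_j$, its definition gives
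\[
 \Phi(it_1,\dots,it_N)=\Sh_{t_1}\cdots\Sh_{t_N}u(z).
\]
If $\overline\Omega\cap S_X\in\U$, then $\Phi$ is holomorphic, with the same bound, on the product of the half-planes $\re\zeta_j>-r$. This follows from $\Omega+\overline\Omega\subset\Omega$.

\smallskip
\emph{Step 2: Iterated differences.}
Suppose that (i) fails, and take $\U$ from Lemma~\ref{lem6}. We claim that
\begin{equation}\label{eq:differences}
 |(\Sh-\id)^Nu(z)|\le2^N\Bigl(\frac{M\sqrt N}{d(z)}\Bigr)^{3N}\|u\|\quad(N\ge1).
\end{equation}
For $v\in H^\infty(T_\Omega)$ and $z'\in z+iX$, the function $\zeta\mapsto\lim_\U v(z'+\zeta h)-v(z')$ vanishes at $0$ to order at least three, by the choice of $\U$. Schwarz's lemma gives
\begin{equation}\label{eq:cubic}
 |(\Sh_t-\id)v(z')|\le2\|v\|\,\bigl(|t|/d(z)\bigr)^3\quad(|t|<d(z)).
\end{equation}
For $J\subset\{1,\dots,N\}$, let $\zeta_J$ be obtained from $\zeta$ by setting the coordinates outside $J$ equal to zero. Define
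\[
 \Psi(\zeta)=\sum_J(-1)^{N-|J|}\Phi(\zeta_J).
\]
Then $|\Psi|\le2^N\|u\|$, and
\[
 \Psi(it_1,\dots,it_N)=(\Sh_{t_1}-\id)\cdots(\Sh_{t_N}-\id)u(z).
\]
Estimate \eqref{eq:cubic} is uniform on $z+iX$, so this expression is $O(|t_j|^3)$ for each $j$. Hence $\Psi$, $\partial_j\Psi$ and $\partial_j^2\Psi$ vanish at the points of $i\R^N$ with $\zeta_j=0$. By the identity theorem, they vanish wherever $\zeta_j=0$. Thus $\Psi/(\zeta_1\cdots\zeta_N)^3$ is holomorphic. If $r>1$, the maximum principle on the polydisk of radius $r$ gives
\[
 |\Psi(i,\dots,i)|\le2^Nr^{-3N}\|u\|.
\]
For $r\le1$ this inequality is trivial. This proves \eqref{eq:differences}.

\smallskip
\emph{Step 3: Condition \textup{(i)}.}
We keep the assumption of Step~2. Choose $a\in\Omega$ with $d(a)\ge1$, and fix $z_0\in T_\Omega$. Since $\Omega$ is a convex cone, $d(z_0+wa)\ge\re w$ whenever $\re w\ge0$. For $\tau\in\R$, define a bounded linear functional on $H^\infty(T_\Omega)$ by
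\[
 L_\tau(v)=\frac1i\int_{\re w=\sigma}v(z_0+wa)\frac{e^{\tau w}}{(1+w)^2}\dd w .
\]
By Cauchy's theorem, the integral does not depend on $\sigma\ge0$. Taking $\sigma=N$ and using \eqref{eq:differences}, we get
\[
 |L_\tau((\Sh-\id)^Nu)|\le\pi\|u\|\,(2M^3e^\tau)^NN^{-3N/2}.
\]
Consequently the entire function
\[
 g(s)=L_\tau\bigl(e^{s(\Sh-\id)}u\bigr)=\sum_{N=0}^\infty\frac{s^N}{N!}L_\tau((\Sh-\id)^Nu)
\]
has Taylor coefficients $O(A^NN^{-5N/2})$ for some $A$. Its order is therefore at most $2/5$. For $s\ge0$ we have $\|e^{s(\Sh-\id)}\|\le e^{-s}e^{s\|\Sh\|}\le1$, so $g$ is bounded on $[0,\infty)$. By the Phragm\'en--Lindel\"of theorem, an entire function of order less than $1/2$ that is bounded on a half-line is constant. Hence
\[
 L_\tau(\Sh u-u)=g'(0)=0\quad(\tau\in\R).
\]
With $\sigma=0$, this says that the Fourier transform of the continuous integrable function
\[
 y\longmapsto(1+iy)^{-2}(\Sh u-u)(z_0+iya)
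\]
vanishes. So $\Sh u(z_0)=u(z_0)$. As $u$ and $z_0$ are arbitrary, $\Sh=\id$. This contradiction proves (i).

\smallskip
\emph{Step 4: Condition \textup{(ii)}.}
Let $A$ be the weak closure of $\overline\Omega\cap S_X$. It is contained in $\overline\Omega$, and it is weakly compact by (i). Suppose that $0\in A$. Then there is a weakly null $\U$ containing $\overline\Omega\cap S_X$. The substitution $w_j=\zeta_j/(\zeta_j+2r)$ turns the function $\Phi$ of Step~1 into a holomorphic function $\widetilde\Phi$ on $\D^N$ bounded by $\|u\|$. Its restrictions to the $N$ coordinate axes all have the same expansion
\[
 \lim_\U u(z+\zeta h)=u(z)+\sum_{k\ge1}c_kw^k,\qquad w=\frac{\zeta}{\zeta+2r}.
\]
Fix $k$, and average $\widetilde\Phi$ over independent multiplications of the variables by $k$th roots of unity. The result is a holomorphic function of $(w_1^k,\dots,w_N^k)\in\D^N$, bounded by $\|u\|$, with linear part $c_k\sum_jw_j^k$. Cauchy's estimate on the diagonal gives $N|c_k|\le\|u\|$. For real $\zeta>0$, we conclude that
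\[
 \Bigl|\lim_\U u(z+\zeta h)-u(z)\Bigr|\le\frac{\|u\|}N\cdot\frac{w}{1-w}
 =\frac{M\zeta\,\|u\|}{2d(z)\sqrt N}.
\]
Let $N\to\infty$. The function $\zeta\mapsto\lim_\U u(z+\zeta h)$ is holomorphic for $\re\zeta>-d(z)$ and equals $u(z)$ on the positive axis. It therefore equals $u(z)$ at $\zeta=i$. So $\Sh=\id$, which is again a contradiction. Thus $0\notin A$.

If $x\ne0$ and $\pm x\in\overline\Omega$, then $T_\Omega$ contains a complex line, which is impossible by Liouville's theorem. Hence, for each $x\in A$, we can separate $-x$ from $\overline\Omega$. This gives $f_x\in X^*$ with $f_x\ge0$ on $\overline\Omega$ and $f_x(x)>0$. By weak compactness, a finite sum of these functionals is bounded below on $A$ by a positive constant. A multiple of this sum satisfies (ii).

\smallskip
\emph{Step 5: Sufficiency.}
We recall the classical construction. Assume (i) and (ii). After a linear isomorphism, $X=\R\oplus X_0$ with $X_0$ a Hilbert space, and $\Omega$ lies in the Lorentz cone $\Gamma=\{(t,x):t>\|x\|\}$. Give $X_\C$ its Hilbert norm, and extend $\Delta(t,x)=t^2-\|x\|^2$ to a complex quadratic form. This form has no zeros on $T_\Gamma$. Indeed, if $\xi\in\Gamma$ and $\Delta(\xi+i\eta)=0$, then $\eta$ is $\Delta$-orthogonal to $\xi$ and $\Delta(\eta)=\Delta(\xi)>0$, whereas $\Delta\le0$ on the orthogonal complement of $\xi$.

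The map $z\mapsto z/\Delta(z)$ is a holomorphic involution of $\{\Delta\ne0\}$. Let $z\in(1,0)+T_\Gamma$ and let $v\in X_\C$ be a unit vector. The polynomial $\zeta\mapsto\Delta(z+\zeta v)$ has degree at most two and no zeros in $|\zeta|<\frac12$. Hence $|d\Delta_z(v)|\le4|\Delta(z)|$. Since $\|d\Delta_z\|=2\|z\|$, we get $\|z/\Delta(z)\|\le2$. Translation by $(1,0)$, followed by this involution, is a bounded realization of $T_\Omega$.
\end{proof}

\section{Balanced models and Siegel domains}\label{sec6}

The lower bound in Theorem~\ref{thm2} cannot be avoided by using a balanced model other than the indicatrix.

\begin{corollary}\label{cor1}
Let $F:T_n\to\C^n$ be holomorphic and injective, with $F(0)=0$. If $E$ is a balanced domain and $E\subset F(T_n)\subset RE$, then $R\ge\sqrt n/8$.
\end{corollary}

\begin{proof}
For $v\in E$, the disk $\zeta\mapsto F^{-1}(\zeta v)$ shows that $dF_0^{-1}v\in I_{T_n}^A(0)$. The normalized map $dF_0^{-1}\circ F$ therefore takes values in $R\,I_{T_n}^A(0)$.
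\end{proof}

\begin{corollary}\label{cor2}
For every $n$, there is a bounded $C^\infty$-smooth strongly convex domain $D\ni0$ in $\C^n$ with
\[
 K_D(0,0)V_D(0)\ge\tfrac12(c\sqrt n)^n,\qquad R_D(0)\ge\sqrt n/9,
\]
where $c$ is the constant of Theorem~\ref{thm1}.
\end{corollary}

\begin{proof}
Exhaust $T_n$ by an increasing sequence of such domains $D_k\ni0$. Then $K_{D_k}(0,0)\ge K_{T_n}(0,0)$ and $I_{D_k}^A(0)\subset2B_1$. Suppose that the first inequality fails for infinitely many $k$. The Jacobians of the corresponding maps are bounded in $L^2$, so a subsequence converges locally uniformly to some $f\in\mathcal O(T_n)$ with $f(0)=1$. By Hurwitz's theorem $f$ has no zeros, and by Fatou's lemma
\[
 K_{T_n}(0,0)\int_{T_n}|f|^2\dd V\le\tfrac12(c\sqrt n)^n.
\]
This contradicts Theorem~\ref{thm1}(ii) and \eqref{eq:suita}. If the second inequality fails for infinitely many $k$, Montel's theorem gives a normalized map $F$ on $T_n$ with $\|F\|_1\le2\sqrt n/9$, contrary to Proposition~\ref{prop4}. So $D=D_k$ works for all large $k$.
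\end{proof}

In $\C^n$, a convex domain is hyperbolic exactly when it has a bounded realization \cite{Ba,BS}. Theorem~\ref{thm3} shows that this equivalence fails in infinite dimension, even in Hilbert space and under a strong form of hyperbolicity. Let $\gamma(z;v)$ denote the Carath\'eodory metric, defined by the supremum in \eqref{eq:cara}.

\begin{corollary}\label{cor3}
Every infinite-dimensional real Banach space with the Radon--Nikod\'ym property contains an open convex cone $\Omega$ such that $T_\Omega$ has no bounded realization, although for some $\kappa>0$,
\[
 \gamma(z;v)\ge\kappa\,\frac{\|v\|}{\|\re z\|}\quad(z\in T_\Omega,\ v\in X_\C).
\]
\end{corollary}

\begin{proof}
Write $X=\R\oplus X_0$. If $X$ is not isomorphic to a Hilbert space, let $\Xi$ be the closed unit ball of $X_0^*$. Otherwise give $X_0$ a Hilbert norm and an orthonormal basis $(e_j)$, and let $\Xi$ be the part of this ball on which $\xi(e_j)\ge0$ for all $j$. Put
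\[
 \Omega=\Bigl\{(t,x):t>\sup_{\xi\in\Xi}\xi(x)\Bigr\}.
\]
In the first case, condition (i) of Theorem~\ref{thm3} fails. In the second, $\overline\Omega$ contains the orthonormal vectors $(0,-e_j)$, so (ii) fails.

The functionals $\ell_\xi(t,x)=t-\xi(x)$, $\xi\in\Xi$, are uniformly bounded and map $T_\Omega$ into the right half-plane. Hence $\gamma(z;v)\ge|\ell_\xi(v)|/(2\re\ell_\xi(z))$. Since $0\in\Xi$ and $\Xi-\Xi$ contains the unit ball of $X_0^*$, the quantity $\sup_\xi|\ell_\xi(v)|$ is an equivalent norm on $X_\C$.
\end{proof}

\begin{corollary}\label{cor4}
Let $X$ and $\Omega$ be as in Theorem~\ref{thm3}, and let $W$ be a complex Banach space with the Radon--Nikod\'ym property. Let $H:W\times W\to X_\C$ be a continuous Hermitian map with $H(w,w)\in\overline\Omega$ and $\|H(w,w)\|\ge\kappa\|w\|^2$ for some $\kappa>0$. The Siegel domain
\[
 \{(z,w)\in X_\C\times W:\re z-H(w,w)\in\Omega\}
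\]
has a bounded realization if and only if conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm3} hold.
\end{corollary}

\begin{proof}
The restriction of a bounded realization to $\{w=0\}$ is a map on $T_\Omega$ as in Lemma~\ref{lem3}. Steps~1--4 of the proof of Theorem~\ref{thm3} then give (i) and (ii). Conversely, let $F$ be a bounded realization of $T_\Omega$, and let $f$ be as in (ii). On the Siegel domain we have $z\in T_\Omega$ and
\[
 \kappa\|w\|^2\le f(H(w,w))\le\re f(z).
\]
Thus $(z,w)\mapsto(F(z),w/(1+f(z)))$ is a bounded realization.
\end{proof}

\section*{Final remarks}

The Suita estimate \eqref{eq:suita} controls the Bergman kernel of a convex domain within a constant factor per dimension. Theorems~\ref{thm1} and~\ref{thm2} show that holomorphic maps do not achieve this accuracy, and they give the exact order of the loss. Theorems~\ref{thm3} and~\ref{thm4} determine which Siegel domains and which tubes with bounded base retain a bounded image in infinite dimension.

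Some questions are not settled here. We have determined neither the best constants in Theorems~\ref{thm1} and~\ref{thm2} nor the best upper constant in \eqref{eq:suita}, and the map of Proposition~\ref{prop1} is not claimed to be injective. Some hypothesis on $X$ is needed in Theorem~\ref{thm3}, since the pointwise Cayley transform maps the tube over the cone of positive functions in $C[0,1]$ onto the unit ball. We do not know whether the Radon--Nikod\'ym property can be replaced by the weaker assumption that $X$ contains no copy of $c_0$.

\begin{thebibliography}{99}

\bibitem{ACG} R. M. Aron, B. J. Cole, T. W. Gamelin, Spectra of algebras of analytic functions on a Banach space, \emph{J. Reine Angew. Math.} 415 (1991), 51--93.

\bibitem{Ba} T. J. Barth, Convex domains and Kobayashi hyperbolicity, \emph{Proc. Amer. Math. Soc.} 79 (1980), 556--558.

\bibitem{Be} S. Bergman, \emph{The Kernel Function and Conformal Mapping}, Math. Surveys 5, Amer. Math. Soc., 1950.

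\bibitem{BN} G. Bharali, N. Nikolov, Explicit universal bounds for squeezing functions of ($\C$-)convex domains, arXiv:2310.08385.

\bibitem{Bl} Z. B\l ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, \emph{Invent. Math.} 193 (2013), 149--158.

\bibitem{BZ} Z. B\l ocki, W. Zwonek, Estimates for the Bergman kernel and the multidimensional Suita conjecture, \emph{New York J. Math.} 21 (2015), 151--161.

\bibitem{BS} F. Bracci, A. Saracco, Hyperbolicity in unbounded convex domains, \emph{Forum Math.} 21 (2009), 815--825.

\bibitem{BKU} R. Braun, W. Kaup, H. Upmeier, A holomorphic characterization of Jordan $C^*$-algebras, \emph{Math. Z.} 161 (1978), 277--290.

\bibitem{DU} J. Diestel, J. J. Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DR} A. Dvoretzky, C. A. Rogers, Absolute and unconditional convergence in normed linear spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950), 192--197.

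\bibitem{FWZ} M. Fabian, J. H. M. Whitfield, V. Zizler, Norms with locally Lipschitzian derivatives, \emph{Israel J. Math.} 44 (1983), 262--276.

\bibitem{Fr} S. Frankel, Applications of affine geometry to geometric function theory in several complex variables, I, \emph{Proc. Sympos. Pure Math.} 52, Part 2 (1991), 183--208.

\bibitem{GJ} R. Gonzalo, J. A. Jaramillo, Separating polynomials on Banach spaces, \emph{Extracta Math.} 12 (1997), 145--164.

\bibitem{GW} S. J. Greenfield, N. R. Wallach, Automorphism groups of bounded domains in Banach spaces, \emph{Trans. Amer. Math. Soc.} 166 (1972), 45--57.

\bibitem{GZ} Q. Guan, X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, \emph{Ann. of Math.} 181 (2015), 1139--1208.

\bibitem{JP} M. Jarnicki, P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., De Gruyter, 2013.

\bibitem{Jo} F. John, Extremum problems with inequalities as subsidiary conditions, in: \emph{Studies and Essays Presented to R. Courant}, Interscience, 1948, 187--204.

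\bibitem{KS} M. I. Kadets, M. G. Snobar, Certain functionals on the Minkowski compactum, \emph{Mat. Zametki} 10 (1971), 453--457.

\bibitem{KU} W. Kaup, H. Upmeier, Jordan algebras and symmetric Siegel domains in Banach spaces, \emph{Math. Z.} 157 (1977), 179--200.

\bibitem{Ku} J. Kurzweil, On approximation in real Banach spaces, \emph{Studia Math.} 14 (1954), 214--231.

\bibitem{Le} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{Ma} M. Maschler, Minimal domains and their Bergman kernel function, \emph{Pacific J. Math.} 6 (1956), 501--516.

\bibitem{MP} V. D. Milman, A. Pajor, Entropy and asymptotic geometry of non-symmetric convex bodies, \emph{Adv. Math.} 152 (2000), 314--335.

\bibitem{PS} I. I. Piatetski-Shapiro, \emph{Automorphic Functions and the Geometry of Classical Domains}, Gordon and Breach, 1969.

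\bibitem{Su} N. Suita, Capacities and kernels on Riemann surfaces, \emph{Arch. Rational Mech. Anal.} 46 (1972), 212--217.

\bibitem{Wa} Z.-G. Wang, Equality in the multidimensional Suita inequality on convex domains, arXiv:2611.39490.

\bibitem{Zi} A. Zimmer, Kobayashi hyperbolic convex domains not biholomorphic to bounded convex domains, arXiv:2006.07939.

\end{thebibliography}

\end{document}
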